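# Verifying Exposure Mappings and Estimating Spillover Effects under Ranked Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most methods for spillover effects assume that neighbors matter only through the number treated within a few exchangeable types. Such exposure mappings are untestable in general, and doing without them can require exponentially many clusters. We show that both obstacles are largely removed by an ordinal assumption: neighbors can be ranked by influence, for example by distance. No functional form, smoothness or rate of decay is imposed. With $n$ neighbors and $M$ clusters, the unit-level misspecification error of a count-based mapping is then bounded by a single estimable moment. Exchangeability can be verified at the minimax rate $\sqrt{\log n/M}$, and the method extends to a single network. For observational studies with large clusters, we construct an honest confidence interval for policy values that is short with polynomially many clusters whenever a few unknown types are exchangeable. With no exchangeability at all, the minimax error is $\log n/\sqrt{\log M}$ up to $\log\log M$ factors. Monotone spillovers alone give none of these results.

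*Keywords:* Exchangeability, Exposure Mapping, Specification Testing, Honest Confidence Intervals, Minimax Rates

## 1 Introduction

A unit with $n$ neighbors has $2^{n+1}$ potential outcomes. Empirical work reduces this number with an exposure mapping (Manski, 2013; Aronow and Samii, 2017). The leading example is stratified interference, where only the number of treated neighbors matters (Hudgens and Halloran, 2008). Qu, Xiong, Liu and Imbens (2021) allow for heterogeneity by dividing neighbors into types and counting within each. They show that a coarse partition risks bias and a fine one costs precision, and they suggest choosing the partition by testing.

Two obstacles face this program. First, Gao, Harshaw, Sävje and Wang (2026) prove that no specification test of an exposure mapping beats a coin flip in the worst case. They conclude that the alternative must be restricted, and they give a consistent test against a linear-in-means model. Second, an analyst who distrusts the mapping must weight by the probability of the whole assignment vector, and in observational data these weights are exponentially large in $n$.

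In this paper, we study what can be learned if the analyst knows only which neighbors matter more. We assume that moving a treatment from a farther neighbor to a closer one never lowers the outcome. We call this *ranked interference*. Each unit may have its own nonlinear response function, with interactions of every order.

Our main finding is that ranked heterogeneity cannot hide. The whole unit-level error of a count-based mapping is bounded by the covariance between the outcome and one known weight, whose variance is of order $\log n$ per type. This gives a finite-sample upper confidence bound on the error, a rate-optimal test, and a selection rule with a guarantee. We then show that ranking also weakens the overlap needed to evaluate policies. The table gives the number of clusters required for a small constant error.

| Task | Monotone spillovers only | Ranked interference |
|---|---|---|
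| Verify that neighbors are exchangeable | impossible | $M\asymp\log n$ |
| Obtain a short honest interval when $m$ types are exchangeable | $M\ge e^{cn}$ | $M=n^{O(m)}$ suffices |
| Estimate a policy value without exchangeability | $M\ge e^{cn}$ | $\log M\asymp\log^2 n$, up to $\log\log n$ factors |

**Related Works.** Tests of interference models have been developed by Athey, Eckles and Imbens (2018), Hoshino and Yanagi (2023), Huber, Kueck and Mattes (2026), and Tiwari and Basu (2026). Huang, Li and Toulis (2025) test monotonicity in a given exposure. Our work differs in three respects. First, we obtain uniform power against a nonparametric class, with a matching lower bound. Second, we bound the error from above, so the data can support a mapping as well as reject it. Leung (2022) and Sävje (2024) instead restrict such errors by assumption. Third, we obtain inference that is valid without the mapping and adapts to it. This complements the fixed-cluster-size efficiency theory of Park and Kang (2022) and Qu et al. (2021).

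As a property of functions, our assumption is classical (Isbell, 1958; Hollander, Proschan and Sethuraman, 1977). Our main inequality is in the spirit of the isoperimetric inequality of Talagrand (1993), and its proof uses duplicated variables as in Ginibre (1970). That shape restrictions can permit honest adaptation is known in regression (Dümbgen, 2003; Cai, Low and Xia, 2013). Lemma 4 is related to results of Mallein and Miłoś (2019) on random walks above a random wall. To our knowledge, the theorems below are new.

Section 2 sets up the model, and Section 3 defines the estimands and estimators. Section 4 states the main results, and Section 5 concludes. Extensions and all proofs are in the appendices.

## 2 Model Setup

### 2.1 General Assumptions

We observe outcomes for units $i=1,\dots,N$. Each has $n\ge2$ neighbors, numbered $1,\dots,n$, whose own outcomes need not be observed. The potential outcomes are $Y_i(z)\in[0,1]$ for $z=(z_0,z_1,\dots,z_n)\in\{0,1\}^{n+1}$, where $z_0$ is the unit's own treatment. We observe $Z_i$ and $Y_i=Y_i(Z_i)$.

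**Assumption 1 (Unconfoundedness).** Given the covariates, the treatments are independent of the collection of potential outcomes.

Outside the results on policy values, we condition on the covariates and potential outcomes, so only the treatments are random.

**Assumption 2 (Limited Dependence).** The treatments split into independent components, each of which enters at most $d$ of the vectors $Z_1,\dots,Z_N$. We write $M=N/d$.

For independent clusters of size $d$, $M$ is the number of clusters. For one network of degree $n$ with independent treatments, $M=N/(n+1)$.

A partition $\mathcal P=(I_0;I_1,\dots,I_m)$ of the neighbors defines the exposure
$$G(z)=\Big(z_0,\ \sum_{j\in I_1}z_j,\ \dots,\ \sum_{j\in I_m}z_j\Big).$$
The possibly empty set $I_0$ holds neighbors presumed irrelevant. The mapping is *correct* if every $Y_i(z)$ depends only on $G(z)$. This covers no interference, a finite radius of interference, stratified interference and conditional exchangeability.

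**Assumption 3 (Logit Assignment).** $P(Z_i=z)=h_i(G(z))\exp(\sum_{j=1}^n\lambda_{ij}z_j)$, where the $\lambda_{ij}$ are known real numbers and $h_i\ge0$ is arbitrary.

This allows independent treatments with any propensities in $(0,1)$. When $I_0$ is empty, it also allows complete and two-stage randomization, logit models with a random intercept, and contagion of treatments through the counts. No overlap bound is imposed. Appendix A treats estimated $\lambda_{ij}$.

### 2.2 Ranked Interference

**Assumption 4 (Ranked Interference).** If $j<k$ belong to the same set $I_l$ and $(z_j,z_k)=(0,1)$, then exchanging $z_j$ and $z_k$ does not decrease $Y_i(z)$. In addition, $Y_i(z)$ is nondecreasing in $z_j$ for $j\in I_0$.

If closer treatments lower the outcome, replace $Y$ by $1-Y$. For any weights $\omega_1\ge\dots\ge\omega_n\ge0$, the assumption holds for:

- every nondecreasing function of $\sum_j\omega_jz_j$, including linear and threshold models;
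- independent transmission, $1-\prod_j(1-\omega_jz_j)$, with $\omega_1\le1$;
- every nonincreasing function of the rank of the nearest treated neighbor;
- every nondecreasing combination of these, with arbitrary further dependence on $G(z)$.

The class is very large. An exchange lowers $\sum_j jz_j$. So when $I_0$ is empty, $Y_i$ can be arbitrary on a level set of this sum, and some level set contains at least $2^n/n^2$ assignments.

We call outcomes *fully ranked* if Assumption 4 holds with $I_1=\{1,\dots,n\}$. An *interval partition* has $I_0=\emptyset$ and blocks of consecutive neighbors. Let $S_t(z)=z_1+\dots+z_t$. Write $z\succeq z'$ if $z_0=z_0'$ and $S_t(z)\ge S_t(z')$ for all $t$, with equality at $t=n$. For fully ranked outcomes,
$$z\succeq z'\quad\Longrightarrow\quad Y_i(z)\ge Y_i(z').\tag{1}$$
Indeed, for $k=1,2,\dots$ in turn, we can move the $k$-th treatment of $z'$ up to the position of the $k$-th treatment of $z$.

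## 3 Estimation under Ranked Interference

### 3.1 Estimands

Let $Z_i'$ be a fresh draw from the law of $Z_i$ given $G(Z_i)$. The **misspecification error** of the mapping is
$$\Delta=\frac1N\sum_{i=1}^N E\,|Y_i(Z_i)-Y_i(Z_i')|.$$
It lies between one and two times the mean absolute specification error $E|Y_i-E[Y_i\mid G(Z_i)]|$ of Sävje (2024), averaged over units. Errors cannot cancel across units. Note that $\Delta$ compares two outcomes of the same unit, and only one is observed.

For **policy values**, we take $M$ i.i.d. clusters, each with one focal unit and covariates $X=(X_0,\dots,X_n)$. A policy $Z^\circ$ fixes $z_0$ and treats neighbor $j$ independently with probability $\pi(X_j)$. Its value is
$$\psi=E\,Y(Z^\circ).$$
The case $\pi\equiv\alpha$ is the $\alpha$-allocation strategy. Direct and spillover effects are differences of such values.

### 3.2 Estimators

**A certificate for the mapping.** Take $z,z'$ with $G(z)=G(z')$, and let $D_l$ be the set of positions in $I_l$ where they differ. For $l\ge1$, $|D_l|=2s$ is even. Let $x_1,\dots,x_{2s}$ be the values of $z$ on $D_l$, in order. For $a\le s$, let $t_a$ be the number of ones among the first $a$ and the last $a$ of them, and put
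$$B_a=\sum_{r\le a}(x_r-x_{2s+1-r}),\qquad \sigma_a^2=\frac{t_a(2a-t_a)}{2a-1},\qquad W_a=\frac{B_a}{\sigma_a},$$
with $0/0=0$. Thus $W_a$ is the standardized two-sample statistic that compares the $a$ closest positions with the $a$ farthest. Define
$$T_l=3\sum_{a\le s}\frac{W_a}{a}\quad(l\ge1),\qquad T_0=2\sum_{a\le |D_0|}\frac{2x_a-1}{\sqrt a},$$
where $T_0$ uses the values of $z$ on $D_0$. Let $T(z,z')=\sum_{l=0}^mT_l$, and let
$$w_i=E[T(Z_i,Z_i')\mid Z_i],\qquad \theta=\frac1N\sum_iE[Y_iw_i].$$
The weight $w_i$ does not depend on $h_i$. With $H_k=\sum_{a\le k}1/a$, put
$$K=4H_{|I_0|}+36\sum_{l\ge1}H_{\lfloor|I_l|/2\rfloor}\ \asymp\ \log(1+|I_0|)+\sum_{l\ge1}\log|I_l|,$$
and assume $K>0$. For a level $\zeta\in(0,1)$, set
$$r=\sqrt{K\log(2/\zeta)/M}.$$
The estimator $\hat\theta$ is the average of $(Y_i-\frac12)w_i$ after truncating each term to $[-\tau,\tau]$, where $\tau=K/(2r)$.

**An interval for the policy value.** In each cluster, draw $Z^\circ$ from the policy. For an interval partition $\mathcal P$ with $m$ blocks, define
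$$A^+=\{Z\succeq Z^\circ,\ G(Z)=G(Z^\circ)\},\qquad A^-=\{Z^\circ\succeq Z,\ G(Z)=G(Z^\circ)\}.$$
The *dominance propensity scores* are $p^\pm=P(A^\pm\mid X,Z^\circ)$. Put $\phi^\pm=Y1_{A^\pm}/p^\pm$ when $p^\pm\ge M^{-1/2}$. Otherwise put $\phi^+=1$ or $\phi^-=0$, respectively. Let $\hat\psi^\pm_{\mathcal P}$ be the average of $\phi^\pm$ over clusters, and define
$$\mathrm{CI}=\bigcap_{\mathcal P}\big[\hat\psi^-_{\mathcal P}-r_m,\ \hat\psi^+_{\mathcal P}+r_m\big],\qquad r_m=\sqrt{2(2n)^m/\zeta}\;M^{-1/4}.$$

## 4 Main Results

We write $c,C$ for positive constants that may change from line to line. In Section 4.1 they are universal.

### 4.1 Verifying an Exposure Mapping

**Theorem 1 (One Moment Controls the Error).** *Suppose Assumptions 1 and 3 hold.*

*(a) $E[w_i\mid G(Z_i)]=0$ and $E[w_i^2\mid G(Z_i)]\le K$. In particular, $\theta=0$ if the mapping is correct.*

*(b) If Assumption 4 also holds, then*
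$$\Delta\ \le\ \theta\ \le\ C\sqrt{KH_n}\ \Delta\sqrt{\log(e/\Delta)}.$$

For a bounded number of types, $\Delta$ is therefore identified up to logarithmic factors. The first inequality has no unknown constant.

**Theorem 2 (Finite-Sample Certificate).** *Under Assumptions 1–3, $P(|\hat\theta-\theta|>r)\le\zeta$. Hence the test that rejects when $|\hat\theta|>r$ has level $\zeta$. If Assumption 4 also holds, then*
$$P(\Delta\le\hat\theta+r)\ge1-\zeta,$$
*and the test has power at least $1-\zeta$ whenever $\Delta>2r$.*

When the mapping is correct, the certificate $\hat\theta+r$ is at most $2r$ with probability at least $1-\zeta$. In one network of degree $n$, stratified interference can thus be verified once $N\gg n\log n$. The next result shows that the rate is sharp in the worst case over designs and networks, and that monotonicity cannot replace ranking.

**Theorem 3 (Lower Bounds).** *Let treatments be independent fair coins.*

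*(a) Let there be $M\ge C$ groups of $d$ units. The units in a group share the same ordered neighbors, and different groups involve disjoint treatments. For any $\mathcal P$, consider testing a correct mapping against Assumption 4 with $\Delta\ge c\min\{1,\sqrt{K/M}\}$. The worst-case error probabilities of every test sum to at least $1/2$.*

*(b) Let $I_1=\{1,\dots,n\}$. Against outcomes that are nondecreasing in $z$ and have $\Delta\ge1/4$, the worst-case error probabilities sum to at least one, for every network and every $N$.*

The certificate can also choose the partition. For an interval $I$ with $|I|\ge2$, let $\hat\theta(I)$ be the estimator at level $\zeta/n^2$ for the partition whose only nonsingleton block is $I$. Put
$$r_*=6\sqrt{H_n\log(2n^2/\zeta)/M},\qquad U(\mathcal P)=\sum_{I\in\mathcal P,\ |I|\ge2}\{\hat\theta(I)+r_*\}.$$

**Corollary 1 (Data-Driven Partition).** *Suppose Assumptions 1–4 hold with $I_1=\{1,\dots,n\}$. Let $\hat{\mathcal P}$ have the fewest blocks among interval partitions with $U(\mathcal P)\le\varepsilon$. With probability at least $1-\zeta$, both of the following hold:*

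1. *$\Delta(\hat{\mathcal P})\le\varepsilon$.*
2. *If some partition with $I_0=\emptyset$ and $m$ types is correct and $2mr_*\le\varepsilon$, then $\hat{\mathcal P}$ has at most $m$ blocks.*

No separation between types is needed. Since $U$ is additive over blocks, dynamic programming finds $\hat{\mathcal P}$.

### 4.2 Policy Values in Large Clusters

We now take the assignment mechanism as known. To bound errors, we use the random-intercept logit model that is standard under partial interference (Tchetgen Tchetgen and VanderWeele, 2012; Perez-Heydrich et al., 2014). Write $\alpha=E\pi(X_j)$.

**Assumption 5 (Observational Assignment).** The covariates $X_0,\dots,X_n$ are i.i.d. Given $X$ and an intercept $\nu$, treatments are independent with probabilities $e_\nu(X_j)=\operatorname{expit}(\nu+\lambda(X_j))$. The intercept is bounded and independent of the covariates and potential outcomes. The variable $\lambda(X_j)$ is bounded and not constant. The density of $\nu$ is bounded away from zero near the solution $\nu_*$ of $Ee_{\nu_*}(X_j)=\alpha$.

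Let $\mathcal R$ be the class of distributions with fully ranked outcomes. These outcomes may otherwise depend on all of $X$ in any way. Let $\mathcal R_m\subset\mathcal R$ be the subclass in which some fixed partition with $I_0=\emptyset$ and $m$ types is correct. From here on, constants may depend on the assignment model, $\alpha$ and $\zeta$, but not on $n$, $m$ or $M$.

**Theorem 4 (Honest and Adaptive Inference).** *Suppose Assumption 1 holds.*

*(a) For every assignment mechanism and every distribution in $\mathcal R$, $P(\psi\in\mathrm{CI})\ge1-\zeta$. Under Assumption 5, for every policy $\pi$ and every $m$,*
$$\sup_{\mathcal R_m}E[\operatorname{length}(\mathrm{CI})]\le(2n)^{Cm}M^{-c}.$$

*(b) Suppose Assumption 5 holds and $\pi\equiv\alpha$. Consider any interval with coverage $1-\zeta$ over all outcomes that are nondecreasing in $z$. At the exchangeable outcome $Y(z)=S_n(z)/(3n)$, its length is at least $c$ with probability at least $1-2\zeta-Me^{-cn}$. Moreover, no estimator has worst-case mean absolute error below $c$ over this class if $M\le e^{cn}/2$.*

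The interval does not use the true number or location of the types, and part (a) includes deterministic targeting rules. The gain has a simple source. A given assignment is exponentially unlikely to occur, but it is typically dominated with polynomially large probability.

Finally, we drop exchangeability altogether.

**Theorem 5 (Few Types Always Suffice).** *Suppose Assumption 1 holds and outcomes are fully ranked.*

*(a) For each $m\ge2$ there is an interval partition $\mathcal P_m$ with at most $m$ blocks, depending only on $n$ and $m$, such that*
$$\Delta(\mathcal P_m)\le C\,\frac{\log n\,\log m}{\sqrt m}.$$
*This holds under Assumption 5. It also holds for independent treatments with propensities in $[\delta,1-\delta]$, with $C$ depending on $\delta$.*

*(b) Suppose Assumption 5 holds and $\pi\equiv\alpha$. For $n,M\ge C$,*
$$c\min\Big\{1,\frac{\log n}{\sqrt{\log M}}\Big\}\le\inf_{\hat\psi}\sup_{\mathcal R}E|\hat\psi-\psi|\le C\,\frac{\log n\,(\log\log M)^{3/2}}{\sqrt{\log M}},$$
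*where the lower bound assumes $\log M\le n^{1/3}$. The upper bound is attained by trimmed inverse propensity weighting on the counts of $\mathcal P_m$, with $m\asymp\log M/\log\log M$.*

The blocks of $\mathcal P_m$ grow geometrically from both ends of the ranking. Part (b) makes the bias-variance tradeoff of Qu et al. (2021) quantitative under ranking. Even when conditional exchangeability is false, weighting on type counts is minimax optimal up to $\log\log M$ factors.

## 5 Concluding Remarks

A ranking of neighbors makes count-based exposure mappings verifiable. It also lets an analyst benefit from such a mapping without assuming it.

Several limits remain. The ranking itself is maintained and not tested. Theorems 4 and 5 take the assignment model as known, and their error bounds for policy values use covariates that are unrelated to rank. We have not optimized the exponents in Theorem 4 or closed the $\log\log M$ gap in Theorem 5. The finite-sample constants are conservative, and we report no simulations.

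## References

- Aronow, P. M. and Samii, C. (2017). *Ann. Appl. Stat.* 11, 1912–1947.
- Athey, S., Eckles, D. and Imbens, G. (2018). *J. Amer. Statist. Assoc.* 113, 230–240.
- Cai, T., Low, M. and Xia, Y. (2013). *Ann. Statist.* 41, 722–750.
- Catoni, O. (2012). *Ann. Inst. Henri Poincaré Probab. Stat.* 48, 1148–1185.
- Darroch, J. (1964). *Ann. Math. Statist.* 35, 1317–1321.
- Dümbgen, L. (2003). *Bernoulli* 9, 423–449.
- Efron, B. (1965). *Ann. Math. Statist.* 36, 272–279.
- Finner, H. (1992). *Ann. Probab.* 20, 1893–1901.
- Gao, C., Harshaw, C., Sävje, F. and Wang, Y. (2026). arXiv:2605.09726.
- Ginibre, J. (1970). *Comm. Math. Phys.* 16, 310–328.
- Harris, T. (1960). *Proc. Cambridge Philos. Soc.* 56, 13–20.
- Hollander, M., Proschan, F. and Sethuraman, J. (1977). *Ann. Statist.* 5, 722–733.
- Hoshino, T. and Yanagi, T. (2023). Randomization test for the specification of interference structure. Preprint.
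- Huang, S., Li, X. and Toulis, P. (2025). arXiv:2501.02454.
- Huber, M., Kueck, J. and Mattes, M. (2026). arXiv:2601.05728.
- Hudgens, M. and Halloran, M. E. (2008). *J. Amer. Statist. Assoc.* 103, 832–842.
- Isbell, J. (1958). *Duke Math. J.* 25, 423–439.
- Leung, M. (2022). *Econometrica* 90, 267–293.
- Mallein, B. and Miłoś, P. (2019). Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment. *Stochastic Process. Appl.* 129.
- Manski, C. (2013). *Econom. J.* 16, S1–S23.
- Park, C. and Kang, H. (2022). *Biometrika* 109, 1015–1031.
- Perez-Heydrich, C. et al. (2014). *Biometrics* 70, 731–741.
- Qu, Z., Xiong, R., Liu, J. and Imbens, G. (2021). arXiv:2107.12420.
- Sävje, F. (2024). *Biometrika* 111, 1–15.
- Talagrand, M. (1993). *Geom. Funct. Anal.* 3, 295–314.
- Tchetgen Tchetgen, E. and VanderWeele, T. (2012). *Stat. Methods Med. Res.* 21, 55–75.
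- Tiwari, S. and Basu, P. (2026). arXiv:2608.22890.

## Appendix A Additional Results

**Proposition 1 (Robustness of the Certificate).** *Suppose Assumptions 1–3 hold.*

*(a) Compute the weights from independently fitted coefficients with $\|\hat\lambda_i-\lambda_i\|_2\le s$ for all $i$. Then $\hat\theta$ changes by at most $\frac12\sqrt{K(e^{s^2}-1)}$ in mean absolute value.*

*(b) Suppose some $[0,1]$-valued outcomes $\tilde Y_i$ satisfy Assumption 4 and $N^{-1}\sum_iE(Y_i-\tilde Y_i)^2\le\epsilon^2$. Then $\Delta\le\theta+(2+\sqrt K)\epsilon$.*

*(c) Suppose Assumption 4 holds for an unknown one of $J$ orderings within the sets $I_l$. Compute $\hat\theta+r$ at level $\zeta/J$ for each ordering. Their maximum bounds $\Delta$ with probability at least $1-\zeta$. If the mapping is correct, the maximum is at most $2\sqrt{K\log(2J/\zeta)/M}$ with the same probability.*

Part (a) preserves the rate when $s=O(M^{-1/2})$. This is the order given by a fixed-dimensional logit model with bounded covariates whose coefficients are estimated at rate $(nM)^{-1/2}$. In part (c), we may take all $J\le n!$ orderings. A common but entirely unknown ranking then costs only a factor of order $n\log n$ in sample size.

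## Appendix B Proofs

Besides textbook inequalities, we use four published facts.

- **Finner (1992).** If nonnegative $\varphi_i$ are functions of independent variables, each variable entering at most $d$ of them, then $E\prod_i\varphi_i^{1/d}\le\prod_i(E\varphi_i)^{1/d}$.
- **Harris (1960).** Increasing events of independent Bernoulli variables are nonnegatively correlated.
- **Efron (1965).** The probability of such an event, given the sum of the variables, is nondecreasing in the sum.
- **Darroch (1964).** If a sum of independent Bernoulli variables has an integer mean, then the mean is a mode.

### B.1 Proof of Theorem 1

We drop the index $i$.

**Lemma 1.** *Given $Z+Z'$, the restrictions of $Z$ to $D_0,\dots,D_m$ are independent. The restriction to $D_0$ is uniform on the cube. For $l\ge1$, the restriction to $D_l$ is uniform on the vectors with $|D_l|/2$ ones.*

*Proof.* For $G(z)=G(z')=g$,
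$$P(Z=z,Z'=z')=\frac{h(g)^2\exp\{\sum_j\lambda_j(z_j+z_j')\}}{P(G=g)}.$$
The sum $z+z'$ determines $g$, so this probability depends only on $z+z'$. The compatible pairs are exactly those described. ∎

**Lemma 2.** *Let $x$ have the law in Lemma 1 on $D_l$. Then $ET_l=0$, $ET_0^2=4H_{|D_0|}$, and $ET_l^2\le36H_{|D_l|/2}$ for $l\ge1$. If $F(x)\in\{0,1\}$ satisfies Assumption 4 on $D_l$, then*
$$4\operatorname{Var}F\le E[FT_l].$$

*Proof.* Suppose the law of $x$ is invariant under exchanging coordinates $j<k$, and write $x^{jk}$ for the exchanged vector. Then
$$E[F(x_j-x_k)]=E\big[(F(x)-F(x^{jk}))1\{x_j=1,x_k=0\}\big]\ge0.\tag{2}$$

*The case $l=0$.* The moments of $T_0$ are immediate. Reveal the coordinates from last to first. When $x_1,\dots,x_a$ remain, let $\beta_j$ be the conditional expectation of $F\cdot(2x_j-1)$. Monotonicity and (2) give $\beta_1\ge\dots\ge\beta_a\ge0$. Bessel's inequality gives $a\beta_a^2\le\sum_j\beta_j^2\le1/4$. The next increment of the Doob martingale of $F$ has conditional variance $\beta_a^2\le\beta_a/(2\sqrt a)$. Summing over $a$ and taking expectations gives the claim.

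*The case $l\ge1$.* Let $|D_l|=2s$. If $k$ exchangeable coordinates have fixed sum $k\rho$, and $\sum_j c_j=0$, then
$$E\Big(\sum_jc_jx_j\Big)^2=\rho(1-\rho)\frac{k}{k-1}\sum_jc_j^2.\tag{3}$$
Let $\mathcal F_a=\sigma(x_{a+1},\dots,x_{2s-a})$. Given $\mathcal F_a$, the statistic $B_a$ has mean zero and variance $\sigma_a^2$. Put $\gamma_a=E[FW_a\mid\mathcal F_a]$. By (2) and Cauchy–Schwarz, $0\le\gamma_a\le1/2$.

Reveal the coordinates from the middle outward, always taking a median of the remaining positions. Consider a stage $\mathcal G$ at which $k\in\{2a,2a+1\}$ coordinates remain, with a fraction $\rho$ of ones. They consist of the first $a$ positions, the last $a$ positions, and possibly one in between. Thus $\mathcal G\subset\mathcal F_a$.

The covariances $\beta_j=\operatorname{Cov}(F,x_j\mid\mathcal G)$ of the remaining coordinates are nonincreasing in $j$ by (2), and they sum to zero. The one about to be revealed, $\beta_*$, is their median. Therefore
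$$k|\beta_*|\le\sum_j|\beta_j-\beta_*|=E[FB_a\mid\mathcal G]=E[\gamma_a\sigma_a\mid\mathcal G].$$
By (3), $E[\sigma_a^2\mid\mathcal G]=E[B_a^2\mid\mathcal G]=2a\rho(1-\rho)k/(k-1)$. By Cauchy–Schwarz, the next martingale increment has conditional variance
$$\frac{\beta_*^2}{\rho(1-\rho)}\le\frac{2a}{k(k-1)}E[\gamma_a^2\mid\mathcal G].$$
The increment is zero if $\rho\in\{0,1\}$, which includes the case $k=1$. Summing over the stages,
$$\operatorname{Var}F\le\sum_a\Big(\frac1{2a-1}+\frac1{2a+1}\Big)E\gamma_a^2\le\frac23\sum_a\frac{E[FW_a]}a\le\frac14E[FT_l].$$

It remains to bound $ET_l^2$. For $a\le b$, both $B_b-B_a$ and $\sigma_b$ are $\mathcal F_a$-measurable. Hence $E[W_aW_b\mid\mathcal F_a]=\sigma_a/\sigma_b$. By (3), $E[\sigma_a^2\mid\mathcal F_b]=(a/b)\sigma_b^2$, so Jensen's inequality gives $EW_aW_b\le\sqrt{a/b}$. Thus
$$ET_l^2\le18\sum_{b\le s}b^{-3/2}\sum_{a\le b}a^{-1/2}\le36H_s.\qquad∎$$

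*Proof of Theorem 1.* Given $Z+Z'$, the $T_l$ are independent and centered, and their variances sum to at most $K$. Since $Z+Z'$ determines $G$, part (a) follows by Jensen's inequality.

For (b), let $F=1\{Y(\cdot)>u\}$, which inherits Assumption 4. Condition on $Z+Z'$. Then $F(Z)$ and $F(Z')$ have the same mean $q$. The Efron–Stein inequality over blocks and Lemma 2 give
$$E|F(Z)-F(Z')|\le2\min(q,1-q)\le4\operatorname{Var}F\le4\sum_lE\operatorname{Var}(F\mid\text{other blocks})\le E[F(Z)T].$$
Integrate over $u\in(0,1)$, remove the conditioning, and average over units. This gives $\Delta\le\theta$.

For the second inequality, condition also on the pair sums $x_r+x_{2s+1-r}$ in each block $l\ge1$. These determine every $\sigma_a$, and the nonzero differences $x_r-x_{2s+1-r}$ become independent signs. If $k$ of them have $r\le a$, then $\min(t_a,2a-t_a)\ge k$, so $\sigma_a^2\ge k/2$. Hence the coefficients of these signs in $W_a$ have Euclidean norm at most $\sqrt2$. It follows that $T$ is a sum of independent signs whose squared coefficients total at most $v=KH_n$. Therefore $P(|T|>u)\le2e^{-u^2/(2v)}$.

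Since $T(z,z')=-T(z',z)$,
$$E[Yw]=\tfrac12E[(Y(Z)-Y(Z'))T]\le\tfrac u2E|Y(Z)-Y(Z')|+\tfrac12E(|T|-u)_+.$$
Average over units and take $u=\sqrt{2v\log(e/\Delta)}$. If $\Delta=0$, let $u\to\infty$ instead. ∎

### B.2 Proofs of Theorem 2 and Corollary 1

*Proof of Theorem 2.* The truncation argument follows Catoni (2012). Let $\kappa(u)=\max(-1,\min(u,1))$, so that $e^{\kappa(u)}\le1+u+u^2$. The variables $(Y_i-\frac12)w_i$ have average mean $\theta$ and second moments at most $K/4$. Finner's inequality gives
$$E\,e^{M\hat\theta/\tau}=E\prod_ie^{\kappa((Y_i-1/2)w_i/\tau)/d}\le\exp\Big\{M\Big(\frac\theta\tau+\frac K{4\tau^2}\Big)\Big\}.$$
By Markov's inequality, $P(\hat\theta-\theta>r)\le e^{-Mr^2/K}=\zeta/2$. The other tail is symmetric. The remaining claims follow from Theorem 1. ∎

*Proof of Corollary 1.* Assumptions 3 and 4 pass to every interval partition. Given $G$, the blocks of $Z'$ are independent, and the law of each depends only on its own count. Hence $\theta(\mathcal P)=\sum_{I\in\mathcal P}\theta(I)$. By Theorem 2 and a union bound, with probability at least $1-\zeta$, every interval partition with $m$ blocks satisfies
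$$\Delta(\mathcal P)\le U(\mathcal P)\le\theta(\mathcal P)+2mr_*.$$
The partition into singletons has $U=0$, so $\hat{\mathcal P}$ exists.

It remains to show that a correct partition can be taken to be an interval partition. Under fair coins, the identity (2) shows that $\beta_j=E[Y_i(Z)Z_j]$ is nonincreasing in $j$. It also shows that $\beta_j=\beta_k$ exactly when $Y_i$ is invariant under exchanging $j$ and $k$. So the classes of neighbors that are exchangeable for all units are intervals. There are at most $m$ of them if a partition with $m$ types is correct. ∎

### B.3 Proof of Theorem 3

(a) We first define a list of sign statistics.

- For $l\ge1$ and each power of two $a\le|I_l|/2$, take the sign of the number treated among the first $a$ positions of $I_l$ minus the number treated among the last $a$.
- For each power of three $a\le|I_0|$, take the sign of the sum of $2z_j-1$ over the first $a$ positions of $I_0$.

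Call these $\chi_1,\dots,\chi_J$. Then $J\asymp K$. They are centered, and they are independent across blocks. Within a block, the statistic at scale $b$ is a symmetric function of $b$ i.i.d. variables. By the Hoeffding decomposition, its conditional expectation given $a$ of them has variance at most $a/b$. The covariance between scales $a\le b$ is therefore at most $\sqrt{a/b}$, and $E(\sum_k\chi_k)^2\le CJ$.

Give all units in a group the same response function, drawn independently across groups. Under the null prior, it is a constant fair bit $\xi$. Under the alternative prior, a group is *active* with probability $p=\min\{1,c_1\sqrt{J/M}\}$. An active group draws $k$ uniformly and has response $1\{\chi_k>0\}+\xi1\{\chi_k=0\}$. An inactive group has response $\xi$. All these functions satisfy Assumption 4.

An active group has error at least $1/4$. For $l=0$, the error is $1/2$. For $l\ge1$, $\chi_k$ is symmetric given $G$, so $q=P(\chi_k>0\mid G)\le1/2$. The error is then $E[2q(1-q)]\ge P(\chi_k>0)\ge1/4$. By Chernoff's bound, $\Delta\ge p/8$ with prior probability at least $3/4$ once $M\ge C$.

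Under the alternative prior, $P(Y=1\mid Z)=\frac12(1+\frac pJ\sum_k\chi_k)$. The chi-square divergence from the null is thus at most $Cp^2/J$ per group. For small $c_1$, the total variation distance between the two data laws is at most $1/4$. The error probabilities sum to at least $1-\frac14-\frac14$.

(b) Under the null prior, let $Y_i(z)=1\{U_i\le S_n(z)/n\}$ with independent uniform $U_i$. Under the alternative prior, let $Y_i(z)=z_{J_i}$ with independent uniform neighbors $J_i$. In both cases, the outcomes are independent Bernoulli$(S_n(Z_i)/n)$ variables given the treatments. Every alternative has $\Delta=(n-1)/(2n)\ge1/4$. ∎

### B.4 Proof of Theorem 4

In Lemmas 3 and 4, $Z_1,\dots,Z_k$ are independent Bernoulli variables with means $e_j\in[\delta,1-\delta]$. Constants depend only on $\delta$.

**Lemma 3.** *Let $\mu=\sum_je_j$. For every integer $0\le g\le k$,*
$$P(S_k(Z)=g)\ge ck^{-1/2}\exp\{-C(g-\mu)^2/k\}.$$

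*Proof.* For $g\in\{0,k\}$, the probability is at least $\delta^k$ and $|g-\mu|\ge\delta k$. Otherwise, let $\tilde P$ be the exponential tilt under which $S_k$ has mean $g$. Then $P(S_k=g)=e^{-\mathrm{KL}(\tilde P\|P)}\tilde P(S_k=g)$. Darroch's theorem and Chebyshev's inequality give $\tilde P(S_k=g)\ge1/(4\sqrt k)$.

The tilt minimizes the divergence among laws with mean $g$. One such law moves each $e_j$ proportionally toward $0$ or $1$, by at most $|g-\mu|/(\delta k)$. Its divergence is at most $C(g-\mu)^2/k$. ∎

**Lemma 4.** *Let $(z_j,e_j)$, $j\le k$, be independent random pairs with $z_j\in\{0,1\}$ and $E(z_j-e_j)=0$. Given these pairs, let $Z$ be as above, and let $p$ be the conditional probability that $Z\succeq z$. Then $Ep^{-\gamma}\le(2k)^C$ for some $\gamma=\gamma(\delta)>0$. The same holds for the event $z\succeq Z$.*

*Proof.* The second claim follows from the first by exchanging zeros and ones. The case $k=1$ is trivial. Let $k_1=\lfloor k/2\rfloor$ and $a_t=\sum_{j\le t}(z_j-e_j)$. For $0\le l\le\lceil\log_2k_1\rceil$, put
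$$u_l=2^{-l/2}\max_{t\le\min(2^l,k_1)}|a_t|,\qquad R_1=\sum_l(1+u_l^2).$$
Define $R_2$ in the same way from the other $k-k_1$ positions, read backward. Let $R=R_1+R_2$. Steps 1 and 2 condition on the pairs.

**Step 1: dominance on each half.** Let $A_l$ be the event that $S_t(Z)\ge S_t(z)$ for all $t\in(2^{l-1},2^l]$ with $t\le k_1$. Put $\kappa=2(1+u_l)2^{-l/2}$.

If $\kappa\le\delta$, raise the first $\min(2^l,k_1)$ means by $\kappa$. Under the new law $Q$, $S_t(Z)-S_t(z)$ has mean at least $2^{l/2}$ throughout the window. Kolmogorov's inequality gives $Q(A_l)\ge3/4$. By Cauchy–Schwarz,
$$P(A_l)\ge\frac{Q(A_l)^2}{E(dQ/dP)^2}\ge\frac9{16}e^{-2^{l+1}\kappa^2/\delta}\ge e^{-C(1+u_l^2)}.$$
If $\kappa>\delta$, then $2^l\le C(1+u_l^2)$. The event that all these coordinates equal one gives the same bound.

By Harris's inequality, $E_1=\bigcap_lA_l$ has probability at least $e^{-CR}$. By symmetry, so does the event $E_2$ that $\sum_{j>t}Z_j\le\sum_{j>t}z_j$ for all $t\ge k_1$.

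**Step 2: matching the totals.** Let $V_1=\sum_{j\le k_1}(Z_j-z_j)$ and $V_2=\sum_{j>k_1}(z_j-Z_j)$. Their means are at most $\sqrt{2kR}$ in absolute value. For $v=\lceil C_1\sqrt{kR}\rceil$ with $C_1$ large, Hoeffding's inequality gives $P(V_i>v)\le P(E_i)/2$. Hence $P(E_i\mid V_i\le v)\ge P(E_i)/2$.

Suppose $v+\sqrt{2kR}\le\delta k_1$. Then $v$ is in the support of each $V_i$. Efron's theorem gives $P(E_i\mid V_i=v)\ge P(E_i)/2$, and Lemma 3 gives $P(V_i=v)\ge ck^{-1/2}e^{-CR}$. On $E_1\cap E_2\cap\{V_1=V_2=v\}$, we have $Z\succeq z$. The two halves are independent, so
$$p\ge ck^{-1}e^{-CR}.\tag{4}$$
In the remaining case $k\le CR$, and (4) follows from $p\ge P(Z=z)\ge\delta^k$.

**Step 3: moments.** Let $v_l$ be $2^{-l/2}$ times the maximum of $|a_t-a_{\lfloor2^{l-1}\rfloor}|$ over the $l$-th window. The $v_l$ are independent. Hoeffding's maximal inequality gives $P(v_l>x)\le2e^{-x^2/2}$, so $Ee^{v_l^2/4}\le3$. Since $u_l\le\sum_{i\le l}2^{(i-l)/2}v_i$, Young's inequality gives $\sum_l u_l^2\le C\sum_l v_l^2$. There are $O(\log 2k)$ windows and the halves are independent, so $Ee^{cR}\le(2k)^C$. Combine this with (4). ∎

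Under Assumption 5, all propensities lie in some $[\delta,1-\delta]$. Write $P_*$ for the assignment law at $\nu=\nu_*$, and $e_j^*=e_{\nu_*}(X_j)$. The log probability of any assignment is $(n+1)$-Lipschitz in $\nu$, and $P(|\nu-\nu_*|\le1/n)\ge c/n$. Hence
$$P(Z=z\mid X)\ge\frac cn\,P_*(Z=z\mid X)\quad\text{for all }z.\tag{5}$$

*Proof of Theorem 4(a).* By (1) and unconfoundedness, $E\phi^-\le\psi\le E\phi^+$. Also $E(\phi^\pm)^2\le\sqrt M$, so $\operatorname{Var}\hat\psi_{\mathcal P}^\pm\le M^{-1/2}$. By Chebyshev's inequality, the interval for a partition with $m$ blocks misses $\psi$ with probability at most $\zeta(2n)^{-m}$. There are at most $n^{m-1}$ such partitions, so a union bound gives coverage.

Now take a distribution in $\mathcal R_m$. As in the proof of Corollary 1, some interval partition with at most $m$ blocks is correct. For that partition, $Y=Y(Z^\circ)$ on $A^\pm$. Therefore
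$$E\phi^+-E\phi^-\le P(p^+<M^{-1/2})+P(p^-<M^{-1/2}).$$
By (5), $p^\pm\ge(c/n)\prod_Ip_I^\pm$, where $p_I^\pm$ is the probability under $P_*$ of dominance with equal counts within block $I$. These factors are independent. Lemma 4 applies to each, because $E(Z_j^\circ-e_j^*)=0$. Markov's inequality gives
$$P(p^\pm<M^{-1/2})\le(2n)^{Cm}M^{-\gamma/2}.$$
The expected length is at most $E\phi^+-E\phi^-+2M^{-1/4}+2r_m$. ∎

*Proof of Theorem 4(b).* Let $Q(z)=n^{-1}\sum_{j=1}^n(e_j^*-\alpha)z_j$, and let $2c_0=\min_\nu\operatorname{Cov}(e_j^*,e_\nu(X_j))$, taken over the support of $\nu$. Both arguments are strictly increasing in $\lambda(X_j)$, so $0<c_0\le1$. Compare
$$Y^0(z)=\frac{S_n(z)}{3n},\qquad Y^1(z)=Y^0(z)+\frac{(c_0-Q(z))_+}3.$$
Both take values in $[0,1]$ and are nondecreasing in $z$. Under the policy, $EQ=0$, so their values differ by at least $c_0/3$.

In the data, given $\nu$, $Q(Z)$ is an average of bounded i.i.d. terms with mean at least $2c_0$. The two outcomes therefore agree except with probability $e^{-cn}$ per cluster. The data laws are within $Me^{-cn}$ in total variation, and both claims follow. ∎

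### B.5 Proof of Theorem 5

If $m<14\log n$, let $\mathcal P_m$ be a single block; the bound in (a) is then trivial. Otherwise put $\eta=14\log n/m$. Build blocks from the left, giving the block that starts after position $s$ length $\max(1,\lfloor\eta s\rfloor)$, and stop at $\lfloor n/2\rfloor$. Mirror these blocks on the right, with a middle singleton if $n$ is odd. Each full block multiplies $s$ by at least $1+\eta/2$, so there are at most $5+6\log n/\eta\le m$ blocks. Every block $I=(s,t]$ with $|I|\ge2$ satisfies
$$|I|\le\eta\min(s,n-t).\tag{6}$$

**Lemma 5.** *Let $Z_1,\dots,Z_n$ be independent with means in $[\delta,1-\delta]$, and let $G(Z')=G(Z)$ for $\mathcal P_m$. For $u\ge1$, let $\mathcal A$ be the event that $|S_v(Z)-S_v(Z')|\le u\sqrt{|I|}$ for all blocks $I$ and all $v\in I$. Then, for fixed $z_0$ and every fully ranked $f$ with values in $[0,1]$,*
$$E|f(Z)-f(Z')|\le Cu\sqrt{\eta\log n}+2me^{-u/4}+P(\mathcal A^c).$$

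*Proof.* Put $\kappa=2u\sqrt\eta/\delta^2$. We may assume $\kappa\le1$, since otherwise the bound is trivial. For each $j\le n/2$ with $(Z_j,Z_{n+1-j})=(0,1)$, exchange the pair independently with probability $\kappa/\sqrt j$. Call the result $Z^+$. Define $Z^-$ in the same way from the pairs $(1,0)$. Then $Z^+\succeq Z\succeq Z^-$.

The $j$-th pair contributes at most $2\kappa^2/(\delta^2j)$ to the divergence of $Z^\pm$ from $Z$. By Pinsker's inequality,
$$E[f(Z^+)-f(Z^-)]\le2\kappa\sqrt{H_n}/\delta.$$

On a nonsingleton block $(s,t]$, $S_v(Z^+)-S_v(Z)$ is at least the number of exchanges with $j\le\min(s,n-t)$. This number is a sum of independent indicators. By (6), its mean is at least $\delta^2\kappa\sqrt{|I|/\eta}=2u\sqrt{|I|}$. By Chernoff's bound, it falls below $u\sqrt{|I|}$ with probability at most $e^{-u/4}$. The same holds for $Z^-$.

Outside these events and $\mathcal A^c$, we have $Z^+\succeq Z'\succeq Z^-$. Then $|f(Z)-f(Z')|\le f(Z^+)-f(Z^-)$ by (1). ∎

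*Proof of (a).* Condition on $z_0$, and on $X$ and $\nu$ under Assumption 5. The law of $Z'$ given $G$ does not involve $\nu$, so $Z$ and $Z'$ have the same product law. Hoeffding's maximal inequality within blocks gives $P(\mathcal A^c)\le4me^{-u^2/2}$. Apply Lemma 5 with $u=8\log m$. ∎

*Proof of the upper bound in (b).* We may assume $\log M\ge\log^2n$, since otherwise the bound is trivial for any estimator in $[0,1]$. Let $G_I$ be the count in block $I$. Let $\mathcal E$ be the event that, for all blocks $I$ and all $v\in I$,
$$\big|G_I-\alpha|I|\big|\le\sqrt{|I|\log m},\qquad\Big|\sum_{j\in I,\ j\le v}(e_j^*-\alpha)\Big|\le\sqrt{|I|\log m}.$$
Let $P^\circ$ be the law of $G(Z^\circ)$. Define $\hat\psi$ as the average over clusters of
$$Y\,1_{\mathcal E}\,\frac{P^\circ(G)}{P(G\mid X)},$$
projected onto $[0,1]$. Binomial probabilities are at most $C|I|^{-1/2}$. So on $\mathcal E$, Lemma 3 gives
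$$P^\circ(G_I)\le m^{C_2}P_*(G_I\mid X).\tag{7}$$
By (5) and (7), the weight is at most $Cnm^{C_2m}$. Its mean is at most one, so the variance of the average is at most $Cnm^{C_2m}/M$. For $m=\lfloor c\log M/\log\log M\rfloor$ with $c$ small, this is at most $CM^{-1/2}$.

The average has expectation $E[1_{\mathcal E}Y(Z')]$. Here $G$ is drawn as $G(Z^\circ)$, and $Z'$ is drawn from the observational law given $X$ and $G$. In this experiment, Hoeffding's maximal inequality gives three bounds.

1. $P(\mathcal E^c)\le4/m$.
2. Within each block, the partial sums of $Z_j^\circ-\alpha$ exceed $\sqrt{|I|\log m}$ in absolute value with probability at most $2m^{-2}$.
3. By (7), the law of the block $Z_I'$ on $\mathcal E$ is at most $m^{C_2}$ times its product law under $P_*$. So the probability that $\mathcal E$ holds and the partial sums of $Z_j'-e_j^*$ exceed $C_3\sqrt{|I|\log m}$ in absolute value is at most $m^{-2}$, for $C_3$ large.

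Together these give $P(\mathcal A^c)\le C/m$ for the pair $(Z^\circ,Z')$, with $u=C\log m$. Apply Lemma 5 given the covariates and potential outcomes. The bias is at most $C\log n\log m/\sqrt m$, which gives the claim. ∎

*Proof of the lower bound in (b).* Consider the $L\asymp\log n$ ranges $(2^l,2^{l+1}]$ with $\sqrt n\le2^l\le n/2$. Let $q$ be the least power of two with $q\ge L+C_4\log M/L$. For large $n$, $q\le\sqrt n/2$. Cut each range into $q$ equal blocks, which gives $k=qL$ blocks of even length.

For a block $I=(s,t]$ with midpoint $v$, let $\epsilon_I$ be the sign of $\sum_{s<j\le v}e_j^*-\sum_{v<j\le t}e_j^*$. With $\tilde S_t=S_t(z)-\alpha t$, put
$$Q(z)=\frac1k\sum_I\epsilon_I\frac{2\tilde S_v-\tilde S_s-\tilde S_t}{\sqrt{|I|}},\qquad \Lambda(z)=\frac1k\sum_I\frac{2\tilde S_v+\tilde S_s+\tilde S_t}{\sqrt{|I|}}.$$
Let $\gamma=\sqrt{L/q}\le1$. For a constant $c_0\in(0,1]$ chosen below, define
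$$Y^\pm(z)=\operatorname{expit}\big(\gamma\{\Lambda(z)\pm(c_0-Q(z))_+\}\big).$$
The coefficient of each $S_t$ in $\Lambda$ is at least the absolute value of its coefficient in $Q$. So $Y^\pm$ are nondecreasing in every $S_t$, and both are fully ranked.

**The data laws are close.** Given $\nu$, the summands of $Q(Z)$ are independent. Each is bounded in absolute value by a normalized sum of symmetric bounded variables, so they are uniformly sub-Gaussian.

To bound their means, let $\xi_j^\nu=e_\nu(X_{s+j})-e_\nu(X_{v+j})$ for $1\le j\le|I|/2$. Condition on the unordered pairs $\{X_{s+j},X_{v+j}\}$. Then $\xi_j^\nu$ is a fixed multiple, at least $c$, of $\xi_j^{\nu_*}$. The $\xi_j^{\nu_*}$ are independent and symmetric, so each has nonnegative covariance with $\epsilon_I$, the sign of their sum. The mean of a summand is therefore at least
$$c\,E\Big|\sum_j\xi_j^{\nu_*}\Big|\Big/\sqrt{|I|}.$$
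By the fourth-moment inequality, this is at least $2c_0$ for some $c_0\in(0,1]$. Hence $P(Q(Z)<c_0)\le e^{-ck}$. The two outcomes agree off this event. For $C_4$ large, the data laws are within $Me^{-ck}\le1/4$ in total variation.

**The policy values are far apart.** Under the policy, $Q$ is centered with variance at most $1/k$. The coefficient of $z_j$ in $\gamma\Lambda$ is at most $C(L\max(j,\sqrt n))^{-1/2}$, so $\gamma\Lambda$ is centered with bounded variance. With probability at least $1/2$, we have $|\gamma\Lambda|\le C$ and $Q\le c_0/2$. On that event $Y^+-Y^-\ge c\gamma$, and $Y^+\ge Y^-$ always. The two values therefore differ by at least
$$c\gamma=\frac{cL}{\sqrt k}\ge c'\min\Big\{1,\frac{\log n}{\sqrt{\log M}}\Big\}.$$
Le Cam's two-point bound completes the proof. ∎

### B.6 Proof of Proposition 1

(a) Fix a unit and a value of $G$. Put $u=\hat\lambda-\lambda$ and $\Phi(t)=\log E[e^{t\langle u,Z\rangle}\mid G]$. Then $\Phi''(t)=\frac12E\langle u,Z-Z'\rangle^2$ under a tilted law that still satisfies Assumption 3. By Lemma 1 and (3), the covariance matrix of $Z-Z'$ given $Z+Z'$ is at most twice the identity. Hence $\Phi''\le s^2$.

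The chi-square divergence of the fitted conditional law from the true one is $e^{\Phi(2)-2\Phi(1)}-1\le e^{s^2}-1$. Cauchy–Schwarz gives $E(\hat w-w)^2\le(e^{s^2}-1)K$. Truncation is 1-Lipschitz and $|Y-\frac12|\le\frac12$, which proves the claim.

(b) Replacing $Y_i$ by $\tilde Y_i$ changes $\Delta$ by at most $2\epsilon$, and changes $\theta$ by at most $\sqrt K\epsilon$. Apply Theorem 1 to $\tilde Y_i$.

(c) Neither $\Delta$ nor $K$ depends on the ordering. Apply Theorem 2 to each ordering and take a union bound. ∎
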